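\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\y}{\varrho}
\newcommand{\Con}{\mathscr C}
\newcommand{\U}{\mathscr U}
\newcommand{\M}{\mathcal M}
\newcommand{\Lc}{\mathcal L}
\newcommand{\TL}{T^*\Lc}
\newcommand{\ThL}{T^*\hat{\Lc}}
\newcommand{\dTL}{\partial(\TL)}
\newcommand{\pdTL}{{}^{\parallel}\dTL}
\newcommand{\Hb}{\mathcal H_\partial}
\newcommand{\Gb}{\mathcal G_\partial}
\newcommand{\pHb}{{}^{\parallel}\Hb}
\newcommand{\pGb}{{}^{\parallel}\Gb}
\newcommand{\Hp}{\mathrm H_p}
\newcommand{\Hz}{\mathrm H_z}
\newcommand{\HpG}{\mathrm H_p^{\mathcal G}}
\newcommand{\XG}{{}^{\mathsf G}\!X}
\newcommand{\n}{\mathsf n}
\newcommand{\dup}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
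\DeclareMathOperator{\Char}{Char}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Support propagation at a boundary]
{Continuous vector field at a boundary:\\
a short proof of measure support propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The measures that describe the concentration of waves in a domain with boundary
solve a transport equation with a boundary source term. For a $\Con^1$ metric on
a $\Con^2$ manifold, Burq, Dehman, and Le~Rousseau proved that the support of
any nonnegative solution is a union of maximal generalized bicharacteristics.
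We give a short, self-contained proof of their theorem in the same generality.
The source term is rewritten as a nonnegative flux along the segments that join
incoming to outgoing covectors. One test function and one Euler scheme then
produce curves in the support, by the same argument at interior, hyperbolic,
diffractive, and gliding points. An energy identity shows that these curves are
generalized bicharacteristics.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $X$ be a vector field on $\R^d$ and let $\mu$ be a nonnegative measure with
${}^tX\mu=0$. If $X$ is Lipschitz, its flow preserves $\mu$. If $X$ is merely
continuous there may be no flow, but it remains true that
\begin{center}
\emph{$\supp\mu$ is a union of maximal integral curves of $X$.}
\end{center}
This is a qualitative form of the superposition principle, for which we refer to
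L.~Ambrosio and G.~Crippa \cite{AC}. A direct proof is given in \cite{BDLR0}.

Statements of this kind lead from a geometric control condition to an
observability estimate for waves \cite{BLR,BG}. There, $X$ is the Hamiltonian
vector field $\Hp$ of the wave symbol. At a boundary, integral curves give way to
the generalized bicharacteristics of R.~Melrose and J.~Sj\"ostrand \cite{MS}, and
the equation acquires a source term that goes back to P.~G\'erard and
\'E.~Leichtnam \cite{GL}:
\begin{equation}\label{eq:intro}
 {}^t\Hp\mu=f\mu-\int_{\y\in\pHb\cup\pGb}
 \frac{\delta_{\y^+}-\delta_{\y^-}}{\dup{\xi^+-\xi^-}{\n_x}}\,d\nu(\y).
\end{equation}
Here $\nu$ is a nonnegative measure at the boundary, and $\y^-$, $\y^+$ are the
incoming and outgoing covectors above $\y$.

For a $\Con^1$ metric, $\Hp$ is only continuous. In this setting N.~Burq,
B.~Dehman, and J.~Le~Rousseau proved in \cite[Theorem~3.4]{BDLR2} that a
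nonnegative solution of \eqref{eq:intro}, carried by the characteristic set, has
the following property:
\begin{center}
\emph{$\supp\mu$ is a union of maximal generalized bicharacteristics.}
\end{center}
Their theorem underlies the observability results of \cite{BDLR1} and, more
recently, of S.~Ben~Said \cite{BS}.

The proof in \cite{BDLR2} is the only one we know of. It establishes separate
propagation estimates at interior, hyperbolic, general glancing, and diffractive
points. Approximate curves are then assembled from affine pieces and maximal
broken bicharacteristics, whose reflections may accumulate. These curves are
shown to be equicontinuous in the compressed cotangent bundle, and their limit is
identified region by region. The present article gives a proof that needs none of
these constructions.

\subsection{Scheme of the proof}
Let $z$ be a defining function of the boundary. Use the normal velocity
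$\vartheta=\Hp z$ as a coordinate and set $e=\partial_\vartheta$. The difference
quotient in \eqref{eq:intro} is an average of $\partial_\vartheta$ over the
segment $[\y^-,\y^+]$. The equation therefore reads
\[
 \dup{\mu}{\Hp a-fa}+\dup{m}{\partial_\vartheta a}=0,
\]
with $m$ a \emph{nonnegative} measure carried by these segments. Mass thus moves
along $\Hp$ in $\supp\mu$ and along $e$ in $\supp m$. The proof has three steps.
\begin{enumerate}
\item Take any point $w$ and a point $y$ of $\supp(\mu+m)$ nearest to it. One of
the velocities available at $y$ does not lead away from this set, to first order,
when applied at $w$ (Lemma~\ref{lem:positivity}).
\item The Euler scheme that always uses such a velocity yields, in the limit, a
curve in $\supp\mu$ with
\[
 \gamma(s)=\gamma(0)+\int_0^s\Hp(\gamma(\sigma))\,d\sigma+\Lambda(s)e,
\]
where $\Lambda$ is nondecreasing and grows only at the boundary
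(Proposition~\ref{prop:local}). Monotonicity provides the compactness, so
reflections never have to be located or counted.
\item Every such curve is a generalized bicharacteristic
(Proposition~\ref{prop:regularity}).
\end{enumerate}
Apart from elementary real analysis, we use only the Arzel\`a--Ascoli theorem and
Helly's selection theorem. The latter states that a uniformly bounded sequence of
nondecreasing functions on an interval has a subsequence converging at every
point.

\subsection{Origin of the ingredients}
The theorem, the definitions, and the coordinate $\vartheta$ are taken from
\cite{BDLR2}. So is the energy $\frac12\vartheta^2-b_0z$ used at the end of
Section~\ref{sec:weak}, which is applied in \cite[Section~5.6]{BDLR2} to study
limits of broken bicharacteristics; see \cite[Section~24.3]{H} for the smooth
theory. Positivity arguments with localized test functions are central in
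\cite{MS,BDLR0,BDLR2}.

Testing the invariance of a closed set at nearest points goes back to J.-M.~Bony
\cite{Bony}. The Euler scheme is the extremal shift of N.~N.~Krasovski\u{\i} and
A.~I.~Subbotin \cite{KS}, called proximal aiming in \cite[Chapter~4]{CLSW}.
Describing bounces by a nonnegative reaction measure is classical in mechanics;
see M.~Schatzman \cite{Sch}, and \cite{BV} for a time-stepping construction.
Representing jumps by a flux along transition paths is familiar for continuity
equations with singular flux; see S.~Almi, R.~Rossi, and G.~Savar\'e \cite{ARS}.
Our contribution is to observe that, once the measure $m$ is introduced, these
ideas combine to treat the whole boundary at once. No result from the works cited
in this section is used in the proof.

As in \cite{BDLR2}, the conclusion concerns the support only. We do not address
the quantitative superposition principle raised there as an open question.

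\subsection{Outline and notation}
Section~\ref{sec:geometry} contains the definitions and Section~\ref{sec:main}
the statement of the theorem. In Section~\ref{sec:geometry2} we rewrite the
equation and carry out step (3). Steps (1) and (2), and the passage to maximal
curves, occupy Section~\ref{sec:propagation}.

Repeated indices are summed. Measures are Radon measures. In coordinates,
$|\cdot|$ and the dot denote the Euclidean norm and inner product.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometrical setting I}\label{sec:geometry}

Let $\M$ be a compact connected $\Con^2$ manifold of dimension $d$ with boundary,
and let $g$ be a $\Con^1$ Riemannian metric on it. We view $\M$ inside a slightly
larger manifold $\hat\M$, to which $g$ is extended in a $\Con^1$ way. Set
$\Lc=\R\times\M$ and $\hat\Lc=\R\times\hat\M$.

\subsection{Local coordinates and wave symbol}
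We use $\Con^2$ charts $x=(x',z)$ in which $\M=\{z\geq0\}$ and
$\partial\M=\{z=0\}$. A small chart around an interior point has this form once
it is translated into $\{z>0\}$. Nothing is required of the form of the metric.
Points of $\ThL$ are written $\y=(t,x,\tau,\xi)$ with $\xi=(\xi',\zeta)$. The
wave symbol and its Hamiltonian vector field are
\[
 p=-\tau^2+g^{ij}(x)\xi_i\xi_j,\qquad
 \Hp=-2\tau\partial_t+2g^{ij}\xi_i\partial_{x_j}
 -(\partial_{x_k}g^{ij})\xi_i\xi_j\partial_{\xi_k},
\]
and $\Char p=\{p=0\}$. The field $\Hp$ is continuous. The function
$\Hp z=2g^{dj}\xi_j$ is $\Con^1$, so $\Hp^2z$ is well defined and continuous.

\subsection{Hyperbolic and glancing regions}
For $x\in\partial\M$, let $\n_x$ be the inward unit normal vector and
$\n_x^*=(g^{dd})^{-1/2}dz$ the corresponding covector. Inside $\dTL=\{z=0\}$, the
points with $\xi$ orthogonal to $\n_x^*$ form the submanifold
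$\pdTL=\{z=\Hp z=0\}$. Set
\[
 \pHb=\pdTL\cap\{p<0\},\qquad \pGb=\Gb=\pdTL\cap\{p=0\}.
\]
A point $\y=(t,x,\tau,\xi)\in\pHb\cup\pGb$ has the characteristic lifts
\begin{equation}\label{eq:lifts}
 \y^\pm=(t,x,\tau,\xi^\pm),\qquad \xi^\pm=\xi\pm\lambda\n_x^*,\qquad
 \lambda=\sqrt{-p(\y)}.
\end{equation}
The set $\Char p\cap\dTL$ is the disjoint union of the glancing set $\Gb$ and the
hyperbolic set $\Hb=\Hb^+\cup\Hb^-$, where
\[
 \Hb^\pm=\{z=p=0,\ \pm\Hp z>0\}.
\]
Denote by $\Sigma$ the involution of $\dTL$ that changes the sign of the component
of $\xi$ along $\n_x^*$. It exchanges $\y^+$ and $\y^-$.

\subsection{Gliding vector field and generalized bicharacteristics}
With $\Hz=-\partial_\zeta$, the gliding vector field is defined on $\pdTL$ by
\[
 \HpG=\Hp+\frac{\Hp^2z}{\Hz^2p}\,\Hz .
\]
A point of $\Gb$ is called diffractive, glancing of order three, or gliding,
according as $\Hp^2z$ is positive, zero, or negative there. Set $\XG=\HpG$ at
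gliding points and $\XG=\Hp$ at all other points of $\TL$.

These notions do not depend on the chart. Indeed, $\HpG$ is the only vector of
the form $\Hp+c\,\Hz$ tangent to $\pdTL$, the number $c$ has the sign of
$\Hp^2z$, and a change of chart multiplies $\Hz$ by a positive factor on $\dTL$.

\begin{definition}[generalized bicharacteristic \cite{BDLR2}]\label{def:gb}
Let $J$ be an interval and $B\subset J$ a set all of whose points are isolated. A
map $\gamma:J\setminus B\to\Char p\cap\TL$ is a \emph{generalized
bicharacteristic} if the two conditions below hold.
\begin{enumerate}
\item At every $s\in J\setminus B$ one has $\gamma(s)\notin\Hb$, and $\gamma$ is
differentiable with $\gamma'(s)=\XG(\gamma(s))$.
\item If $s_0\in B$, then $\gamma(s)\notin\dTL$ for $s\neq s_0$ close to $s_0$,
the limits $\gamma(s_0^\pm)$ exist and belong to $\Hb^\pm$, and
$\gamma(s_0^+)=\Sigma\gamma(s_0^-)$.
\end{enumerate}
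At an endpoint of $J$, only the derivative or limit from within $J$ is involved.
\end{definition}

Let $\bar\gamma$ be the set formed by the values of $\gamma$ and its one-sided
limits at points of $B$. We say that $\gamma$ \emph{lies in} a set $A$ if
$\bar\gamma\subset A$. It is \emph{maximal} in an open set $\U$ if it lies in
$\U$ and no generalized bicharacteristic that properly extends it does.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main result}\label{sec:main}

Let $\U$ be an open subset of $\ThL$ and $\mu$ a measure on $\U$. The set $\U$ is
arbitrary; in particular it may contain a hyperbolic point $\y$ but not
$\Sigma\y$.

\begin{assumption}\label{ass:support}
One has $\mu\geq0$ and $\supp\mu\subset\U\cap\Char p\cap\TL\setminus0$.
\end{assumption}

\begin{assumption}\label{ass:equation}
Equation \eqref{eq:intro} holds in $\U$ in the sense of distributions, for some
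continuous real function $f$ on $\ThL$ and some nonnegative measure $\nu$ on
$\pdTL$.
\end{assumption}

\begin{remark}
By \eqref{eq:lifts} one has $\dup{\xi^+-\xi^-}{\n_x}=2\lambda$. Write
$\partial_{\n^*}$ for the derivative in $\xi$ in the direction $\n_x^*$. Acting
on a test function $a$, the integrand in \eqref{eq:intro} gives
\begin{equation}\label{eq:average}
 \frac{a(\y^+)-a(\y^-)}{2\lambda}
 =\frac12\int_{-1}^1(\partial_{\n^*}a)(t,x,\tau,\xi+r\lambda\n_x^*)\,dr .
\end{equation}
On $\pGb$, where $\lambda=0$, the integrand is defined by continuity as in
\cite{BDLR2}, that is, by the right-hand side of \eqref{eq:average}. Both sides
of \eqref{eq:intro} are thus distributions of order at most one, and all
functions in $\Con^1_c(\U)$ are admissible test functions.
\end{remark}

\begin{theorem}[{Burq, Dehman, and Le~Rousseau \cite[Theorem~3.4]{BDLR2}}]
\label{thm:main}
Under Assumptions~\ref{ass:support} and~\ref{ass:equation}, for every
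$\y^0\in\supp\mu$ there is a generalized bicharacteristic $\gamma$, defined on
$J\setminus B$ and maximal in $\U$, such that
\[
 \y^0\in\bar\gamma\subset\supp\mu .
\]
If $\U=\ThL$, then $J=\R$.
\end{theorem}

Throughout we write $F=\supp\mu$, a closed subset of $\U$. We may and do assume
that
\begin{equation}\label{eq:U}
 \{p\neq0\}\subset\U .
\end{equation}
To see this, replace $\U$ by $\U\cup\{p\neq0\}$ and extend $\mu$ by zero. A test
function on the larger set agrees near $\Char p$ with an element of
$\Con^1_c(\U)$, and \eqref{eq:intro} only involves its values near $\Char p$. So
both assumptions persist. The conclusion is unchanged because $\U\cap\Char p$ is.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometrical setting II}\label{sec:geometry2}

In this section and in Sections~\ref{sec:positivity} and~\ref{sec:local}, a chart
is fixed, and all sets and measures are restricted to the part of $\ThL$ above
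it.

\subsection{The normal velocity as a coordinate}
Set
\[
 u=(t,x',\tau,\xi'),\qquad \vartheta=\Hp z,\qquad b=\Hp\vartheta=\Hp^2z .
\]
The function $\vartheta$ is affine in $\zeta$, with slope $2g^{dd}>0$. Hence
$(u,z,\vartheta)\in\R^{2d+2}$ is a $\Con^1$ system of coordinates, which we use
from now on. In it $\Hp$ is still continuous, and $\Sigma$ is the map
$(u,0,\vartheta)\mapsto(u,0,-\vartheta)$. Let $e=\partial_\vartheta$ be the last
vector of the canonical basis. Since $\Hz=-2g^{dd}e$ and $\Hz^2p=2g^{dd}$, one
has $\HpG=\Hp-be$, and so
\begin{equation}\label{eq:XG}
 \XG=\Hp+\max(-b,0)\,e\qquad\text{on }\Gb .
\end{equation}

The discriminant of $p$ as a polynomial in $\zeta$ is
$q=\vartheta^2-4g^{dd}p$. It is a $\Con^1$ function of $(u,z)$ alone. As
$\Hp p=0$, one finds
\begin{equation}\label{eq:q}
 \vartheta^2=q(u,z)\quad\text{and}\quad \Hp q=2\vartheta b
 \qquad\text{on }\Char p .
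\end{equation}

\subsection{The boundary term as a flux}
Define a nonnegative measure $m$ by
\[
 \dup{m}{a}=\int_{\pHb\cup\pGb}\sqrt{g^{dd}(x)}
 \int_{-1}^1a(t,x,\tau,\xi+r\lambda\n_x^*)\,dr\,d\nu(\y).
\]
It is locally finite, because $u$ is constant along each segment $[\y^-,\y^+]$.
On such a segment $p=(r^2-1)\lambda^2$, so that
\begin{equation}\label{eq:suppm}
 \supp m\subset\{z=0,\ p\leq0\}.
\end{equation}
Since $\partial_{\n^*}=2\sqrt{g^{dd}}\,\partial_\vartheta$, formula
\eqref{eq:average} turns Assumption~\ref{ass:equation} into
\begin{equation}\label{eq:flux}
 \int(\Hp a-fa)\,d\mu+\int\partial_\vartheta a\,dm=0,
 \qquad a\in\Con^1_c(\U).
\end{equation}

\subsection{Weak and generalized bicharacteristics}\label{sec:weak}

\begin{definition}\label{def:weak}
A \emph{weak bicharacteristic} is a measurable map $\gamma$ from an interval
$[0,S]$, $S>0$, into a compact subset of $\Char p\cap\{z\geq0\}$, such that
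\begin{equation}\label{eq:weak}
 \gamma(s)=\gamma(0)+\int_0^s\Hp(\gamma(\sigma))\,d\sigma+\Lambda(s)e,
 \qquad s\in[0,S],
\end{equation}
where $\Lambda$ is nondecreasing, and constant on every interval on which
$z(\gamma)>0$.
\end{definition}

\begin{proposition}\label{prop:regularity}
Let $\gamma$ be a weak bicharacteristic and $B=\{s;\ \gamma(s)\in\Hb\}$. The
restriction of $\gamma$ to $[0,S]\setminus B$ is a generalized bicharacteristic.
For $s\in B$, the limit $\gamma(s^\pm)$ is the point of
$\{\gamma(s),\Sigma\gamma(s)\}$ that belongs to $\Hb^\pm$.
\end{proposition}

\begin{proof}
Write $u(s)$, $z(s)$, $\vartheta(s)$, $b(s)$ for the values of these functions at
$\gamma(s)$. By \eqref{eq:weak}, $u$ and $z$ are Lipschitz and
\begin{equation}\label{eq:ztheta}
 z(s)=z(0)+\int_0^s\vartheta\,d\sigma,\qquad
 \vartheta(s)=\vartheta(0)+\int_0^sb\,d\sigma+\Lambda(s).
\end{equation}
In particular $\vartheta$ has one-sided limits everywhere, and they are the
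one-sided derivatives of $z$. By \eqref{eq:q}, $\vartheta^2=q(u,z)$ is Lipschitz,
and the chain rule gives
\begin{equation}\label{eq:energy}
 (\vartheta^2)'=(\Hp q)(\gamma)=2\vartheta b\qquad\text{a.e.}
\end{equation}
Fix $s_0\in[0,S]$. If $s_0$ is an endpoint, what follows is read on one side only.

\smallskip
\noindent\textbf{(1) Interior points.}
If $z(s_0)>0$, then $\Lambda$ is constant near $s_0$. There, $\gamma$ is a
$\Con^1$ integral curve of $\Hp=\XG$.

\smallskip
\noindent\textbf{(2) Hyperbolic points.}
Suppose $z(s_0)=0$ and $\vartheta(s_0)\neq0$. The function $|\vartheta|$ is
continuous and $z$ has a minimum at $s_0$. Hence
$\vartheta(s_0^\pm)=\pm|\vartheta(s_0)|$. This identifies $\gamma(s_0^\pm)$ and
shows that $z(s)>0$ for $s\neq s_0$ near $s_0$. In particular $s_0$ is isolated
in $B$.

\smallskip
\noindent\textbf{(3) Glancing points.}
Suppose $z(s_0)=\vartheta(s_0)=0$ and set $b_0=b(s_0)$. As $|\vartheta|$ is
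continuous, $\gamma$ is continuous at $s_0$. By \eqref{eq:weak}, $u$ and $z$ are
then differentiable at $s_0$, and their derivatives are the corresponding
components of $\Hp(\gamma(s_0))$. In view of \eqref{eq:XG}, it remains to show
that $\vartheta'(s_0)=\max(b_0,0)$.

If $b_0>0$, then $\vartheta$ is strictly increasing near $s_0$ by
\eqref{eq:ztheta}. So $z(s)>0$ for $s\neq s_0$ near $s_0$, and $\Lambda$ is
constant on each side of $s_0$. Like $\vartheta$, it is continuous at $s_0$. It
is therefore constant near $s_0$, and $\vartheta'(s_0)=b_0$.

If $b_0\leq0$, then \eqref{eq:ztheta} and \eqref{eq:energy} give
\[
 \tfrac12\vartheta(s)^2\leq\tfrac12\vartheta(s)^2-b_0z(s)
 =\int_{s_0}^s\vartheta\,(b-b_0)\,d\sigma .
\]
Let $N(r)$ and $\omega(r)$ be the suprema of $|\vartheta|$ and $|b-b_0|$ over
$|s-s_0|\leq r$. Then $N(r)^2\leq2rN(r)\omega(r)$, so
$N(r)\leq2r\omega(r)=o(r)$ as $r\to0$. Thus $\vartheta'(s_0)=0$.
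\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Propagation of the measure support}\label{sec:propagation}

Call $\y\in F$ an \emph{exit point} if $\y\in\Hb^-$ and $\Sigma\y\notin\U$. A
generalized bicharacteristic that arrives at such a point cannot be continued in
$\U$. From every other point of $F$ one can move forward.

\begin{proposition}\label{prop:local}
Suppose $\y^0\in F$ is not an exit point, and fix a chart around it. There exist
$\delta,S>0$ with the following property. For every $\y\in F$ with
$|\y-\y^0|<\delta$, there is a weak bicharacteristic $\gamma$ on $[0,S]$ with
$\gamma(0)=\y$ and with values in a compact subset of $F$.
\end{proposition}

We prove this in the next two subsections and deduce Theorem~\ref{thm:main} in
Section~\ref{sec:final}.

\subsection{Positivity argument}\label{sec:positivity}
Set $K=F\cup(\U\cap\supp m)$, the support of $\mu+m$ in $\U$. The next lemma is
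the only place where \eqref{eq:flux} is used.

\begin{lemma}\label{lem:positivity}
Let $w\in\R^{2d+2}$, and let $y\in K$ be a local minimum point on $K$ of the
distance to $w$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $y\in F$ and $(w-y)\cdot\Hp(y)\leq0$;
\item[(ii)] $y\in\supp m$ and $(w-y)\cdot e\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\phi(\y)=(w-y)\cdot(\y-y)-|\y-y|^2$, so that $\phi(y)=0$ and
$\nabla\phi(y)=w-y$. Expanding $|w-\y|^2\geq|w-y|^2$ gives
$\phi(\y)\leq-|\y-y|^2/2$ for $\y\in K$ near $y$. Suppose that (i) and (ii) both
fail. By continuity, there are $c>0$ and a ball $V\Subset\U$ centered at $y$ such
that
\[
 \Hp\phi\geq c\ \text{ on }V\cap F,\qquad
 \partial_\vartheta\phi\geq c\ \text{ on }V\cap\supp m,\qquad
 \phi\leq-\tfrac12|\y-y|^2\ \text{ on }V\cap K.
\]
(If $y\notin F$ or $y\notin\supp m$, choose $V$ disjoint from that set.)

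Take $0\leq\chi\in\Con^\infty_c(V)$ equal to $1$ near $y$, and set
$\psi=\max(\phi+\eps,0)$ with $\eps>0$. On $V\cap K$ one has $\psi\leq\eps$, and
$\psi=0$ unless $|\y-y|^2<2\eps$. For $\eps$ small, we thus have
$\psi\nabla\chi=0$ and $|f|\psi\leq c$ on $V\cap K$. Applying \eqref{eq:flux} to
the $\Con^1$ function $a=\chi\psi^2$ gives
\[
 0=\int\chi\psi\,(2\Hp\phi-f\psi)\,d\mu
 +2\int\chi\psi\,\partial_\vartheta\phi\,dm
 \geq c\int\chi\psi\,d(\mu+m).
\]
The last integral is positive, since $\chi\psi(y)=\eps$ and $y\in K$. This is a
contradiction.
\end{proof}

\subsection{Local construction}\label{sec:local}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
\textbf{Local setting.}
There is $\ell>0$ such that the segment $I=[\y^0,\y^0+\ell e]$ is contained in
$\U$ and $\y^0+\ell e\notin\supp m$. If $z(\y^0)>0$, any small $\ell$ will do, by
\eqref{eq:suppm}. If $z(\y^0)=0$, take any $\ell>2|\vartheta(\y^0)|$. Then $p>0$
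at $\y^0+\ell e$, and $I$ meets $\Char p$ only at $\y^0$ and, when
$\y^0\in\Hb^-$, at $\Sigma\y^0$. As $\y^0$ is not an exit point, \eqref{eq:U}
gives $I\subset\U$.

Choose $\delta>0$ such that the compact set $Q$ of points at distance at most
$3\delta$ from $I$ is contained in $\U$, and $\supp m$ has no point within
$3\delta$ of $\y^0+\ell e$. Set
\[
 C_0=1+\max_Q|\Hp|,\qquad S=\delta/C_0 .
\]
Let $\y\in F$ with $|\y-\y^0|<\delta$. For an integer $n$, set $h=\ell/n$ and
$\eta=C_0\sqrt{h(S+\ell)}$. We take $n$ so large that $\eta\leq\delta$.

\smallskip
\noindent\textbf{The Euler scheme.}
Set $w_0=\y$. Given $w_k$, let $y_k$ be a point of the compact set $K\cap Q$
nearest to $w_k$. If $y_k$ is interior to $Q$, Lemma~\ref{lem:positivity} applies
to $(w_k,y_k)$, and step $k$ is defined by
\[
 w_{k+1}=w_k+hv_k,\qquad
 v_k=\begin{cases}
 \Hp(y_k)&\text{if (i) holds (a \emph{free step}),}\\
 e&\text{otherwise (a \emph{kick}).}
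 \end{cases}
\]
Thus $y_k\in F$ at a free step and $y_k\in\supp m$ at a kick. In both cases
$(w_k-y_k)\cdot v_k\leq0$, whence
\begin{equation}\label{eq:aiming}
 |w_{k+1}-y_{k+1}|^2\leq|w_k+hv_k-y_k|^2\leq|w_k-y_k|^2+C_0^2h^2 .
\end{equation}

Suppose that $k=i+j$ steps have been made, with $i\leq n$ kicks and $j\leq S/h$
free steps. Since $y_0=w_0$ and $kh\leq S+\ell$, \eqref{eq:aiming} yields
\begin{equation}\label{eq:close}
 |w_k-y_k|\leq\eta .
\end{equation}
Moreover $|w_k-(\y^0+ihe)|<\delta+jhC_0\leq2\delta$. Hence $y_k$ is at distance
less than $3\delta$ from the point $\y^0+ihe$ of $I$. It is therefore interior to
$Q$, and step $k$ can be made. If $i=n$, then $y_k\notin\supp m$ and this step is
free. By induction, the scheme runs until more than $S/h$ free steps have been
made, and it uses at most $n$ kicks.

\smallskip
\noindent\textbf{Passage to the limit.}
Only free steps will consume time. For $0\leq j\leq S/h$, let $k_j$ be the index
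of the free step that is preceded by exactly $j$ free steps. It is preceded by
$k_j-j$ kicks. Define functions on $[0,S]$ by $\gamma_n(0)=\y$, $\Lambda_n(0)=0$,
\[
 \gamma_n(s)=y_{k_j},\qquad \Lambda_n(s)=(k_j-j)h
 \qquad\text{for }jh<s\leq(j+1)h,
\]
and
\[
 A_n(s)=\y+\int_0^s\Hp(\gamma_n(\sigma))\,d\sigma .
\]
Then $\gamma_n$ takes values in the compact set $F\cap Q$, the map $A_n$ is
$C_0$-Lipschitz, and $\Lambda_n$ is nondecreasing with values in $[0,\ell]$. By
construction $w_{k_j}=A_n(jh)+(k_j-j)he$. With \eqref{eq:close} this gives
\[
 |\gamma_n-A_n-\Lambda_ne|\leq\eta+C_0h\qquad\text{on }[0,S].
\]
Let $n\to\infty$, so that $h$ and $\eta$ tend to $0$. By the theorems of
Arzel\`a--Ascoli and Helly, along a subsequence $A_n\to A$ uniformly and
$\Lambda_n\to\Lambda$ at every point, with $\Lambda$ nondecreasing. Hence
$\gamma_n$ converges at every point to $\gamma=A+\Lambda e$. This limit has
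values in $F\cap Q$ and $\gamma(0)=\y$. Dominated convergence gives
\eqref{eq:weak}.

It remains to see that $\Lambda$ is constant where $z(\gamma)>0$. The function
$\Lambda_n$ can only jump at a point $jh$ for which step $k_j-1$ is a kick. In
that case $z(y_{k_j-1})=0$ by \eqref{eq:suppm}. A kick does not change $z$, so
\eqref{eq:close} gives
\[
 |z(A_n(jh))|=|z(w_{k_j})|=|z(w_{k_j-1})|\leq\eta .
\]
Now $z(A_n)$ converges uniformly to the continuous function $z(\gamma)$. On a
compact interval where $z(\gamma)>0$, the function $\Lambda_n$ is therefore
constant for large $n$, and so is $\Lambda$.
\end{proof}

\subsection{Final construction of a maximal generalized bicharacteristic}
\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\y\in F$, consider the weak bicharacteristics, in any chart, that start at
$\y$, have values in a compact subset of $F$, and are defined on an interval
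$[0,S]$ with $S\leq1$. Let $T(\y)$ be the supremum of these $S$, or $0$ if there
is none. By Proposition~\ref{prop:local}, $T$ has a positive lower bound near
each point of $F$ that is not an exit point.

\smallskip
\noindent\textbf{The forward half.}
Suppose $\y^0\in F$ is not an exit point. For $j=0,1,\dots$, choose such a weak
bicharacteristic $\gamma_j$ on $[0,S_j]$ with
\[
 \gamma_j(0)=\y^j,\qquad S_j>T(\y^j)/2,\qquad
 \y^{j+1}:=\gamma_j(S_j)\notin\Hb .
\]
The last condition is met by shortening $S_j$ slightly, since hyperbolic times
are isolated. It ensures that $\y^{j+1}$ is not an exit point. By
Proposition~\ref{prop:regularity}, each $\gamma_j$ defines a generalized
bicharacteristic lying in $F$, and at each junction both one-sided derivatives
equal $\XG(\y^{j+1})$. Placed end to end, the $\gamma_j$ form a generalized
bicharacteristic $\gamma$ on $[0,S^*[$, with $S^*=\sum_jS_j$, that lies in $F$.

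Suppose $S^*<\infty$. Then $T(\y^j)\to0$. As $F$ is closed in $\U$, it follows
that
\begin{equation}\label{eq:exit}
 \text{every accumulation point of $(\y^j)$ in $\U$ is an exit point.}
\end{equation}
If $\gamma$ extends in $\U$ to the interval $[0,S^*]$, then $\y^j$ converges to
$\gamma(S^{*-})\in\U$, which is thus an exit point. This extension still lies in
$F$ and cannot be continued in $\U$; we replace $\gamma$ by it. In all cases we
obtain a curve that lies in $F$ and has no forward extension in $\U$.

If $\U=\ThL$, there are no exit points. By \eqref{eq:weak}, $\tau$ is constant
along $\gamma$ and $t'=-2\tau$. Since $\M$ is compact and $\y^j\in\Char p$,
having $S^*<\infty$ would confine $(\y^j)$ to a compact set, in contradiction
with \eqref{eq:exit}. Hence $S^*=\infty$ in this case.

\smallskip
\noindent\textbf{The backward half.}
The involution $\iota(t,x,\tau,\xi)=(t,x,-\tau,-\xi)$ preserves $p$, sends $\Hp$
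and $\XG$ to their opposites, and satisfies $\iota(\y^\pm)=(\iota\y)^\mp$. Hence
$\iota_*\mu$ fulfills both assumptions on $\iota\U$, with $-f\circ\iota$ and
$\iota_*\nu$ in place of $f$ and $\nu$. Moreover, if $\gamma$ is a generalized
bicharacteristic, so is $s\mapsto\iota\gamma(-s)$. The forward construction for
$\iota_*\mu$ at $\iota\y^0$ therefore provides a curve for $s\leq0$ that lies in
$F$ and has no backward extension in $\U$. It is available unless $\y^0\in\Hb^+$
and $\Sigma\y^0\notin\U$, and it is defined up to $-\infty$ if $\U=\ThL$.

\smallskip
\noindent\textbf{Conclusion.}
If $\y^0\notin\Hb$, both halves exist and have value $\y^0$ and derivative
$\XG(\y^0)$ at $s=0$. If $\y^0\in\Hb$ and $\Sigma\y^0\in\U$, both halves exist
and, by Proposition~\ref{prop:regularity}, their limits $\gamma(0^\pm)\in\Hb^\pm$
are the two points $\y^0$ and $\Sigma\y^0$. In either case their union is the
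required generalized bicharacteristic. Finally, if $\y^0\in\Hb$ and
$\Sigma\y^0\notin\U$, exactly one half is available. Its limit at $s=0$ is
$\y^0$, and it cannot be continued across $s=0$ in $\U$. It is thus maximal in
$\U$ by itself.
\end{proof}

\end{document}
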